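\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sy}{\mathrm s}
\newcommand{\as}{\mathrm{as}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Trapped modes for every Poisson's ratio]{Trapped modes of a cracked elastic strip and plate for every Poisson's ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elasticity operator on a traction-free strip or plate with a straight, respectively circular, crack in the midplane. For zero Poisson's ratio a hidden symmetry is known to produce embedded eigenvalues. We prove that embedded eigenvalues occur for every Poisson's ratio, and we characterise them exactly below the first threshold of the Lamb waves. Without the hidden symmetry, the pairs formed by a crack size and an eigenvalue make up a discrete set, which obeys a quadratic counting law.
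\end{abstract}

\maketitle

\section{Introduction}
This article concerns the trapped modes of a homogeneous isotropic elastic strip or plate with free faces and a crack in its midplane. Such a body carries Lamb waves of every frequency, so a trapped mode belongs to an eigenvalue embedded in the continuous spectrum. We show that trapped modes exist for every Poisson's ratio $\nu\in(-1,\frac12)$. In the first band of the spectrum we give a necessary and sufficient condition for them, valid for cracks of all sizes, and we determine their asymptotic number and location.

The earlier analytical results for this problem assume $\nu=0$. Roitberg, Vassiliev and Weidl \cite{RVW} found that the longitudinal waves then form an invariant subspace, on whose complement the essential spectrum starts at a positive number. This hidden symmetry yields trapped modes for the semistrip \cite{RVW}, for local changes of the material \cite{FW1,F} and for a plate with a hole \cite{FW2}. H\"anel, Schulz and Wirth \cite{HSW} used it to prove that a crack in the midplane traps symmetric waves. H\"anel and Weidl \cite{HW} obtained the asymptotics of the eigenvalues for a shrinking crack. They point out that the symmetry is lost for $\nu\neq0$, where the eigenvalues should in general become resonances. The question remains whether a crack in an ordinary material can trap Lamb waves at all.

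Computations suggest that it can. Resonances on or very near the real axis have been reported for particular widths and depths of a crack \cite{GGGB}, see also \cite{GGGE}. For the semistrip, a real eigenvalue at one positive value of $\nu$ was found numerically in \cite{ZPK,P}. We know of no existence proof for the crack problem. Other symmetries protect eigenvalues in certain three-dimensional waveguides \cite{N1}, but they do not apply to the Lamb waves considered here.

The mechanism in our case is interference. The two halves into which the crack splits the body carry a flexural and an extensional wave, and their radiation into the intact part may cancel. This idea is familiar from \cite{FrW,MLMZP}. In scalar waveguides, embedded eigenvalues have been constructed rigorously by tuning the geometry, either near a known eigenvalue or threshold \cite{N2,CDN} or by means of a long branch \cite{CP}. For a crack in a thin simply supported plate see \cite{PE}. We do not need a small or large parameter to characterise the eigenvalues.

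As in \cite{HW} we pass to the Dirichlet-to-Neumann operator on the midplane. Its symbol factorises into three Rayleigh--Lamb determinants, and in the first band it has two zeros and one pole. Dividing them out leaves a positive weight. The main observation is that a trapped mode exists if and only if both zeros are eigenvalues of a single self-adjoint problem for entire functions with this weight. The tools for that problem come from the theory of orthogonal polynomials and its continuous analogue. They are the division arguments of Kre\u{\i}n and de Branges \cite{dB,DM}, Markov's comparison of weights \cite[\S6.12]{Sz}, and the asymptotics of Christoffel functions \cite{MNT}. We prove the versions that we use. Higher bands, cracks off the midplane and non-circular cracks are not treated.

\section{Statement of the problem}
For $d\in\{2,3\}$ put $\Omega:=\RR^{d-1}\times(-\frac\pi2,\frac\pi2)$. The crack is $\overline{\Gamma_\ell}\times\{0\}$, where $\Gamma_\ell\subseteq\RR^{d-1}$ is the open ball of radius $\ell>0$ about the origin. We choose units in which the density and the shear modulus equal $1$. The other Lam\'e coefficient is then $\lambda=2\nu/(1-2\nu)$, and we set
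\[
\theta:=\frac1{\lambda+2}\in\Big(0,\frac34\Big).
\]
Thus $\nu=0$ means $\theta=\frac12$. With the strain $E(u)=\frac12(\partial_iu_j+\partial_ju_i)_{i,j}$ consider the form
\[
a_\ell[u]:=\int_{\Omega_\ell}\big(2|E(u)|^2+\lambda|\operatorname{div}u|^2\big)\dd x,\qquad u\in H^1(\Omega_\ell;\CC^d),
\]
where $\Omega_\ell:=\Omega\setminus(\overline{\Gamma_\ell}\times\{0\})$. It is non-negative, and it is closed by Korn's inequality in the two halves of $\Omega$. The associated self-adjoint operator $A_\ell$ is the elasticity operator with traction-free conditions on the faces and on the crack. The spectral parameter $\omega$ is the square of the frequency.

A field is called symmetric if $u_d$ is odd in $x_d$ and the other components are even, and antisymmetric in the opposite case. Accordingly $A_\ell=A_\ell^{(\sy)}\oplus A_\ell^{(\as)}$.

\subsection{The symmetry decomposition in 2D}
The reflection of $x_1$ gives $A_\ell^{(\dagger)}=A_\ell^{(\dagger,0)}\oplus A_\ell^{(\dagger,1)}$ for $\dagger\in\{\sy,\as\}$. The operator $A_\ell^{(\sy,m)}$ acts on the symmetric fields for which $u_2$ has parity $(-1)^m$ in $x_1$ and $u_1$ has the opposite parity. For $A_\ell^{(\as,m)}$ the roles of $u_1$ and $u_2$ are exchanged.

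\subsection{The symmetry decomposition in 3D}
Let $R_\varphi$ be the rotation by the angle $\varphi$ about the $x_3$-axis. We have $A_\ell^{(\sy)}=\bigoplus_{m\in\ZZ}A_\ell^{(\sy,m)}$, where the $m$-th summand acts on the symmetric fields with $u(R_\varphi x)=e^{\ii m\varphi}R_\varphi u(x)$. For the plate we consider, as in \cite{HW}, only the symmetric part. In particular we leave aside the antisymmetric torsional motions, which obey a scalar equation independent of $\nu$.

In both dimensions every $A_\ell^{(\dagger,m)}$ has essential spectrum $[0,\infty)$, as one sees from packets of Lamb waves placed far from the crack.

\section{The results}
We first introduce the dispersion relations. The variable $t$ stands for the square of the wave number. For $h>0$ let
\[
C(u):=\cosh(h\sqrt u),\quad S(u):=\frac{\sinh(h\sqrt u)}{\sqrt u},\quad p:=t-\theta\omega,\quad q:=t-\omega,\quad\beta:=2t-\omega .
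\]
The Rayleigh--Lamb functions of a free layer of thickness $2h$ are given by
\begin{equation}\label{eq:RL}
\begin{aligned}
\omega\Psi_h^{\sy}(t,\omega)&:=4tp\,S(p)C(q)-\beta^2C(p)S(q),\\
\omega\Psi_h^{\as}(t,\omega)&:=4tq\,S(q)C(p)-\beta^2S(p)C(q).
\end{aligned}
\end{equation}
They are entire, since the right-hand sides vanish at $\omega=0$. We write $\Psi^\dagger:=\Psi^\dagger_{\pi/2}$ for the intact body and $\Phi^\dagger:=\Psi^\dagger_{\pi/4}$ for one of its halves.

Let $\Lambda=\Lambda(\nu)$ be the first threshold of the symmetric Lamb waves. By this we mean the largest number such that, for $0<\omega<\Lambda$, the function $\Psi^\sy(\cdot,\omega)$ has exactly one zero in $[0,\infty)$, and this zero is positive and simple. We shall see that $0<\Lambda\le4$. For $\nu=0$ this is the threshold $\Lambda=1.8878\ldots$ of \cite{FW1,HSW,HW}. Put
\[
\Lambda_\sy:=\Lambda,\qquad\Lambda_\as:=\min\{1,4\Lambda\}.
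\]
For $0<\omega<\Lambda_\dagger$ each of the functions $\Psi^\dagger$, $\Phi^\as$, $\Phi^\sy$ has exactly one zero in $[0,\infty)$, see Lemma \ref{lem:zeros}. We denote these zeros by $t_0(\omega)$, $t_1(\omega)$, $t_2(\omega)$, respectively, and put $k_r:=\sqrt{t_r}$. So $k_0$ is the wave number of the wave in the intact body, while $k_1$ and $k_2$ belong to the flexural and the extensional wave in its halves. The ratio $\rho:=k_1/k_2$ satisfies $\rho'<0$. Hence for every compact interval $J\subseteq(0,\Lambda_\dagger)$ of positive length
\[
c(J):=\frac1{2\pi^2}\int_J(k_1k_2'-k_2k_1')\dd\omega>0 .
\]
Our object is the set
\[
\mathcal T^{(\dagger,m)}:=\big\{(\ell,\omega)\in(0,\infty)\times(0,\Lambda_\dagger):\ \omega\text{ is an eigenvalue of }A_\ell^{(\dagger,m)}\big\}.
\]

\subsection{The two-dimensional case}
\begin{theorem}\label{th:2D}
Let $d=2$, $-1<\nu<\frac12$, $\dagger\in\{\sy,\as\}$ and $m\in\{0,1\}$. If $\dagger=\sy$, assume that $\nu\neq0$. Let $J\subseteq(0,\Lambda_\dagger)$ be a compact interval of positive length. Then the following holds for $\mathcal T=\mathcal T^{(\dagger,m)}$.
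\begin{enumerate}
\item The set $\mathcal T$ has no accumulation point in $(0,\infty)\times(0,\Lambda_\dagger)$, and the corresponding eigenvalues of $A_\ell^{(\dagger,m)}$ are simple.
\item If $i,j$ are integers, $i$ is sufficiently large and $j/i=\rho(\omega_*)$ for some $\omega_*\in J$, then $\mathcal T$ contains a point with
\[
\omega=\omega_*+\mathcal O(1/i),\qquad\ell=\frac{\pi i}{k_2(\omega_*)}+\mathcal O(1).
\]
The remainders are uniform in $j$.
\item As $L\to\infty$,
\[
\#\{(\ell,\omega)\in\mathcal T:\ \ell\le L,\ \omega\in J\}=c(J)L^2+\mathcal O(L).
\]
\end{enumerate}
\end{theorem}

\subsection{The three-dimensional case}
\begin{theorem}\label{th:3D}
Let $d=3$, $-1<\nu<\frac12$ and $\nu\neq0$. For every $m\in\ZZ$, assertions {\rm(1)--(3)} of Theorem \ref{th:2D} hold for $\mathcal T=\mathcal T^{(\sy,m)}$.
\end{theorem}

Thus for $\nu\neq0$, in either dimension, the set of $\ell$ for which $A_\ell^{(\sy)}$ has an eigenvalue in $(0,\Lambda)$ is countable and unbounded, and these eigenvalues are dense in $(0,\Lambda)$. For $\nu=0$ every $\ell$ has this property \cite{HSW}. So symmetric trapped modes exist for all materials, and zero is the only Poisson's ratio for which they exist in the first band for a whole interval of crack sizes. The antisymmetric modes of Theorem \ref{th:2D} appear to be new even for $\nu=0$.

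\subsection{The criterion for a trapped mode}
Both theorems rest on an exact description of $\mathcal T^{(\dagger,m)}$. Define
\begin{equation}\label{eq:Mw}
M(t,\omega):=\frac{4\Phi^\sy\Phi^\as}{\Psi^\dagger},\qquad w(t,\omega):=\frac{t-t_0}{(t-t_1)(t-t_2)}\,M(t,\omega).
\end{equation}
The function $w$ is positive for $t\ge0$. Let $\alpha:=m-\frac12$ if $d=2$ and $\alpha:=|m|$ if $d=3$, and put $\mathrm d\mu:=t^\alpha\dd t$ on $(0,\infty)$. Let $X_\ell$ be the space of entire functions $G$ such that $k\mapsto G(k^2)$ has exponential type at most $\ell$ and $\int(1+t)^{1/2}|G|^2\dd\mu<\infty$. We call $\tau$ an eigenvalue of the \emph{auxiliary problem} if some $G\in X_\ell\setminus\{0\}$ satisfies
\begin{equation}\label{eq:aux}
\int(t-\tau)\,G(t)\overline{H(t)}\,w(t,\omega)\dd\mu=0\qquad\text{for all }H\in X_\ell .
\end{equation}
These eigenvalues form a sequence $0<\tau_1(\ell,\omega)<\tau_2(\ell,\omega)<\dots$.

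\begin{theorem}\label{th:crit}
Under the assumptions of Theorem \ref{th:2D} or \ref{th:3D}, let $\ell>0$ and $0<\omega<\Lambda_\dagger$. Then $\omega$ is an eigenvalue of $A_\ell^{(\dagger,m)}$ if and only if there are $j>i\ge1$ with
\begin{equation}\label{eq:crit}
\tau_j(\ell,\omega)=t_1(\omega)\qquad\text{and}\qquad\tau_i(\ell,\omega)=t_2(\omega).
\end{equation}
In this case $\omega$ is simple.
\end{theorem}

\section{The analysis of the unperturbed operator}
We write $f\asymp g$ if $f/g$ lies between two positive constants. Unless stated otherwise, $C$ and $S$ are taken with $h=\pi/4$, and we abbreviate $C_p:=C(p)$, $S_q:=S(q)$, and so on.

\subsection{The Rayleigh--Lamb functions}
Scaling gives
\begin{equation}\label{eq:scale}
\Phi^\dagger(t,\omega)=2\Psi^\dagger(t/4,\omega/4).
\end{equation}
Doubling $h$ replaces $C$ by $C^2+uS^2$ and $S$ by $2SC$. Inserting this into \eqref{eq:RL} we find
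\begin{equation}\label{eq:double}
\Psi^\sy=2C_pC_q\Phi^\sy+2pS_pS_q\Phi^\as,\qquad\Psi^\as=2C_pC_q\Phi^\as+2qS_pS_q\Phi^\sy .
\end{equation}

\begin{lemma}\label{lem:RL}
Let $h\in\{\frac\pi4,\frac\pi2\}$, and take $C$ with this value of $h$.
\begin{enumerate}
\item Uniformly for complex $|\omega|\le5$, as $|t|\to\infty$ with $\operatorname{Re}t\ge0$,
\[
\Psi_h^\dagger=2(1-\theta)\sqrt t\;C(p)C(q)\,\big(1+\mathcal O(|t|^{-1})\big).
\]
\item There is $\omega_0>0$ such that for $0<\omega\le\omega_0$ and $t\ge0$
\[
\Psi_h^\sy=(t-b_0)f_0,\qquad\Psi_h^\as=(t-b_1)(t+b_2)f_1 ,
\]
where $b_0(\omega)\asymp\omega$ and $b_1(\omega),b_2(\omega)\asymp\sqrt\omega$. Moreover $f_0,f_1\asymp1$ on every bounded interval of $t$, uniformly in $\omega$.
\end{enumerate}
In particular $0<\Lambda\le4$.
\end{lemma}
\begin{proof}
Up to exponentially small terms, $\omega\Psi_h^\dagger/(C(p)C(q))$ equals $4t\sqrt p\sqrt q-\beta^2$ divided by $\sqrt q$ or by $\sqrt p$. Since $4t\sqrt p\sqrt q-\beta^2=2(1-\theta)\omega t+\mathcal O(1)$, we obtain (1) on the circle $|\omega|=5$. The maximum principle extends it to the disc.

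Differentiating \eqref{eq:RL} at $\omega=0$ gives
\[
\Psi_h^\dagger(t,0)=(1-\theta)\sqrt t\,\big(\sinh(2h\sqrt t)\pm2h\sqrt t\big),
\]
with the upper sign for $\dagger=\sy$. This is positive for $t>0$. Also $\Psi_h^\dagger(0,\omega)=-h\omega+\mathcal O(\omega^2)$. Thus near the origin
\begin{align*}
\Psi_h^\sy&=h\big(4(1-\theta)t-\omega\big)+\mathcal O(|t|^2+|\omega|^2),\\
\Psi_h^\as&=h\big(\tfrac43(1-\theta)h^2t^2-\omega\big)+\mathcal O(|t|^3+|t\omega|+|\omega|^2).
\end{align*}
The Weierstrass preparation theorem yields (2) for small $t$. For the remaining $t$ we use the positivity at $\omega=0$ together with (1). Finally, (2) implies $\Lambda>0$, and $\Psi^\sy(0,4)=0$ implies $\Lambda\le4$.
\end{proof}

\subsection{The Poisson problem on the cross-section}
Let $d=2$ and $I_+:=(0,\frac\pi2)$. For a field $(\ii v_1(x_2),v_2(x_2))e^{\ii kx_1}$ with $k\in\RR$, the energy on $I_+$ is
\[
a(k)[v]:=\int_{I_+}\big(2k^2|v_1|^2+2|v_2'|^2+|v_1'+kv_2|^2+\lambda|v_2'-kv_1|^2\big)\dd x_2 .
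\]
In the Fourier image, Korn's inequality for $\RR\times I_+$ reads
\begin{equation}\label{eq:Korn}
\|v\|_k^2:=\|v'\|^2+(1+k^2)\|v\|^2\le K\big(a(k)[v]+\|v\|^2\big),
\end{equation}
with $K$ independent of $k$. Put $\gamma v:=v_2(0)$ if $\dagger=\sy$ and $\gamma v:=v_1(0)$ if $\dagger=\as$.

\begin{lemma}\label{lem:M}
Let $\omega>0$, $t=k^2$ and $\Psi^\dagger(t,\omega)\ne0$. There is a unique $U=U(k,\omega)\in H^1(I_+;\CC^2)$ such that $\gamma U=1$ and $(a(k)-\omega)[U,v]=0$ whenever $\gamma v=0$. With $M=4\Phi^\sy\Phi^\as/\Psi^\dagger$ we have
\begin{equation}\label{eq:Green}
(a(k)-\omega)[U,v]=M\,\overline{\gamma v}\quad\text{for all }v\in H^1(I_+;\CC^2),\qquad\partial_\omega M=-\|U\|^2<0 .
\end{equation}
\end{lemma}
\begin{proof}
Denote the shear stress by $\sigma_1:=v_1'+kv_2$ and the normal stress by $\sigma_2:=2v_2'+\lambda(v_2'-kv_1)$. The solutions of the differential equation of $a(k)-\omega$ are
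\[
v_1=k\phi+\psi',\quad v_2=\phi'+k\psi,\qquad\text{where }\phi''=p\phi,\quad\psi''=q\psi .
\]
This is a four-dimensional family, because $v_2'-kv_1=-\theta\omega\phi$ and $v_1'-kv_2=-\omega\psi$. The stresses are
\[
\sigma_1=2k\phi'+\beta\psi,\qquad\sigma_2=\beta\phi+2k\psi'.
\]
For $\dagger=\sy$ the homogeneous conditions $v_2(0)=\sigma_1(0)=0$ mean that $\phi$ is even and $\psi$ is odd. For $\dagger=\as$ the conditions $v_1(0)=\sigma_2(0)=0$ mean the opposite. The determinant of the equations $\sigma_1=\sigma_2=0$ at $\frac\pi2$ is then $\pm\omega\Psi^\dagger$. By the Fredholm alternative $U$ exists, is unique and depends analytically on $(k,\omega)$. The first identity in \eqref{eq:Green} holds with $M$ replaced by $\tilde M:=(a(k)-\omega)[U]$. Since $\gamma\,\partial_\omega U=0$, we have $\partial_\omega\tilde M=-\|U\|^2$.

It remains to compute $\tilde M$, and by continuity we may assume $\Phi^\sy\Phi^\as\neq0$. After reflecting $I_+$ in its midpoint, $1/\tilde M$ is the value of $v_2/\sigma_2$ (for $\dagger=\sy$) or of $v_1/\sigma_1$ (for $\dagger=\as$) at the upper end, when the other three boundary stresses vanish. Let $z=x_2-\frac\pi4$, and consider
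\begin{align*}
\text{(e)}\quad&\phi=c_1\cosh(\sqrt p z),&&\psi=c_2\sinh(\sqrt qz)/\sqrt q,\\
\text{(o)}\quad&\phi=c_1\sinh(\sqrt pz)/\sqrt p,&&\psi=c_2\cosh(\sqrt qz).
\end{align*}
At $z=\frac\pi4$ we obtain the following values.
\[
\begin{array}{c|c|c|c|c}
&(c_1,c_2)&\sigma_1&\sigma_2&\text{displacement}\\ \hline
\text{(e)}&(-\beta S_q,\ 2kpS_p)&0&\omega\Phi^\sy&v_2=\omega pS_pS_q\\
\text{(o)}&(-\beta C_q,\ 2kC_p)&0&\omega\Phi^\as&v_2=\omega C_pC_q\\
\text{(e)}&(2kC_q,\ -\beta C_p)&\omega\Phi^\sy&0&v_1=\omega C_pC_q\\
\text{(o)}&(2kqS_q,\ -\beta S_p)&\omega\Phi^\as&0&v_1=\omega qS_pS_q
\end{array}
\]
A unit load on one end is the mean of an even and an odd unit load. Therefore
\[
\frac1{\tilde M}=\frac12\Big(\frac{pS_pS_q}{\Phi^\sy}+\frac{C_pC_q}{\Phi^\as}\Big)\qquad\text{or}\qquad\frac1{\tilde M}=\frac12\Big(\frac{C_pC_q}{\Phi^\sy}+\frac{qS_pS_q}{\Phi^\as}\Big),
\]
for $\dagger=\sy$ and $\dagger=\as$, respectively. Now \eqref{eq:double} gives $\tilde M=M$.
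\end{proof}

By Lemma \ref{lem:RL} (1) we have
\begin{equation}\label{eq:Minf}
M=2(1-\theta)\sqrt t\,\big(1+\mathcal O(|t|^{-1})\big)\qquad\text{for }\operatorname{Re}t\ge0,\ |t|\to\infty,\ |\omega|\le5 .
\end{equation}

\subsection{The wave numbers and the weight}
\begin{lemma}\label{lem:zeros}
For $0<\omega<\Lambda_\dagger$ each of $\Psi^\dagger,\Phi^\as,\Phi^\sy$ has exactly one zero in $[0,\infty)$. These zeros $t_0,t_1,t_2$ are positive, simple and real analytic in $\omega$. They satisfy
\[
t_1>t_2,\qquad\frac{\omega t_1'}{t_1}<1\le\frac{\omega t_2'}{t_2},\qquad\frac{t_1}{t_2}\to\infty\quad\text{as }\omega\to0 .
\]
Unless $\dagger=\sy$ and $\nu=0$, we also have $t_0\notin\{t_1,t_2\}$.
\end{lemma}
\begin{proof}
Let $0<\omega<4$ and $t\ge0$. Then $p>q>-4$, so $C_p,C_q,S_p,S_q>0$. With $T:=S/C$ we have
\[
\frac{\omega\Phi^\sy}{C_pC_q}=4tpT(p)-\beta^2T(q),\qquad\frac{\omega\Phi^\as}{C_pC_q}=4tqT(q)-\beta^2T(p).
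\]
Both functions are negative at $t=0$ and positive for large $t$. A zero of $\Phi^\as$ requires $q>0$, and then $\beta\neq0$. At a common zero we would get $pT(p)^2=qT(q)^2$, that is, $\tanh(h\sqrt p)=\tanh(h\sqrt q)$. Hence there is no common zero.

At a zero of $\Phi^\as$, formula \eqref{eq:double} gives $\Psi^\sy=2C_pC_q\Phi^\sy\ne0$. So \eqref{eq:Green} with $\dagger=\sy$ shows that $2\partial_\omega\Phi^\as/(C_pC_q)=\partial_\omega M<0$. In the same way, using $\dagger=\as$, we find $\partial_\omega\Phi^\sy<0$ at a zero of $\Phi^\sy$.

Next put $\mathcal E:=t\partial_t+\omega\partial_\omega$ and
\[
\chi(u):=\frac{uT'(u)}{T(u)}=\frac12\Big(\frac{2h\sqrt u}{\sinh(2h\sqrt u)}-1\Big).
\]
The function $\chi$ is strictly decreasing on $(-4,\infty)$. At the respective zeros,
\begin{align*}
\omega\,\mathcal E\Phi^\as&=C_pC_q\,\beta^2T(p)\big(\chi(q)-\chi(p)\big)>0,\\
\omega\,\mathcal E\Phi^\sy&=C_pC_q\,\beta^2T(q)\big(\chi(p)-\chi(q)\big)\le0 .
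\end{align*}
Thus $t\partial_t\Phi^\as=\mathcal E\Phi^\as-\omega\partial_\omega\Phi^\as>0$ at every zero of $\Phi^\as$. It follows that for $\omega<4$ there is exactly one zero, and that it is simple. By \eqref{eq:scale} the same is true of $\Psi^\as$ for $\omega<1$. For $\Psi^\sy$ and $\Phi^\sy$ we use the definition of $\Lambda$ and \eqref{eq:scale}.

Analyticity follows from the implicit function theorem. For $\Phi=\Phi^\as$ or $\Phi^\sy$, with zero $t_r$, we have $\partial_t\Phi>0$ at $t_r$ and $\omega t_r'/t_r=1-\mathcal E\Phi/(t\partial_t\Phi)$. This gives the inequalities for the derivatives. Lemma \ref{lem:RL} (2) shows that $t_1/t_2\to\infty$, and $t_1>t_2$ follows by continuity.

Finally we apply \eqref{eq:double}. It shows that $\Psi^\as$ vanishes neither at $t_2$ nor at $t_1$, where $q>0$. It also shows that $\Psi^\sy\neq0$ at $t_1$, and that $\Psi^\sy=0$ at $t_2$ only if $p=0$ there. In that case $\Phi^\sy=0$ forces $\beta=0$, and so $\theta=\frac12$.
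\end{proof}

In particular $\rho'<0$, as stated above.

\begin{lemma}\label{lem:w}
The weight $w$ in \eqref{eq:Mw} is positive on $[0,\infty)\times(0,\Lambda_\dagger)$ and has the following properties.
\begin{enumerate}
\item For every $\omega_*\in(0,\Lambda_\dagger)$ there is $\delta>0$ such that $w$ is holomorphic and $|w|\asymp(1+|t|)^{-1/2}$ for $|\omega-\omega_*|<\delta$, $\operatorname{dist}(t,[0,\infty))<\delta(1+|t|)$. Consequently, for $t\ge0$ and locally uniformly in $\omega$,
\begin{equation}\label{eq:logw}
|\partial_\omega w|+(1+t)|\partial_tw|\le Kw .
\end{equation}
\item Uniformly for $t\ge0$ and small $\omega>0$ we have $w\asymp(t+\sqrt\omega)(1+t)^{-3/2}$ if $\dagger=\sy$, and $w\asymp(1+t)^{-1/2}$ if $\dagger=\as$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three zeros on $[0,\infty)$ have been divided out, and $w>0$ for large $t$. For bounded $t$ the assertions follow from Lemma \ref{lem:zeros} and Lemma \ref{lem:RL} (2), and for large $t$ they follow from \eqref{eq:Minf}. Cauchy's estimates give \eqref{eq:logw}.
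\end{proof}

\section{Proof of the main result -- 2D}\label{sec:2D}
From now on the assumptions of Theorem \ref{th:2D} are in force, so $t_0,t_1,t_2$ are distinct.

\subsection{The reduction to the crack}
By symmetry we may restrict all fields to $\Omega_+:=\RR\times I_+$. The form domain of $A_\ell^{(\dagger)}$ then consists of those $u\in H^1(\Omega_+;\CC^2)$ for which one trace vanishes outside $\Gamma_\ell$. This trace is $u_2(\cdot,0)$ if $\dagger=\sy$ and $u_1(\cdot,0)$ if $\dagger=\as$.

Write the Fourier transform of $u$ in $x_1$ as $(\ii v_1,v_2)$, and put $\hat g(k):=\gamma v(k)$. The form becomes $\int a(k)[v(k)]\dd k$, and the square of the $H^1$-norm becomes $\int\|v(k)\|_k^2\dd k$. By the trace theorem and the Paley--Wiener theorem, the functions $\hat g$ that arise from the form domain of $A_\ell^{(\dagger,m)}$ are exactly
\[
\hat g(k)=k^mG(k^2),\qquad G\in X_\ell .
\]

\begin{lemma}\label{lem:red}
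For $0<\omega<\Lambda_\dagger$ the map $u\mapsto G$ is a bijection of $\ker(A_\ell^{(\dagger,m)}-\omega)$ onto
\[
\mathcal N:=\Big\{G\in X_\ell:\ G(t_0)=0\ \text{ and }\int MG\overline H\dd\mu=0\ \text{ for all }H\in X_\ell\Big\}.
\]
\end{lemma}
\begin{proof}
Let $u$ be an eigenfunction. Testing the equation with fields for which the trace above vanishes identically, we get
\begin{equation}\label{eq:vU}
v(k)=\hat g(k)\,U(k,\omega)\qquad\text{for almost every }k .
\end{equation}
Hence $G$ determines $u$. Inserting a constant vector into \eqref{eq:Green} shows that $|M|\le K\|U\|_k$ for bounded $k$. So $M\hat g$ is locally square integrable. As $M$ has a pole at $t_0>0$, we conclude that $G(t_0)=0$. Now let $\tilde u$ be a test field in the same symmetry class, with associated function $H\in X_\ell$. By \eqref{eq:Green} and \eqref{eq:vU},
\begin{equation}\label{eq:formG}
(a_\ell-\omega)[u,\tilde u]=\int_\RR M(k^2,\omega)\,k^{2m}G(k^2)\overline{H(k^2)}\dd k=\int MG\overline H\dd\mu ,
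\end{equation}
where the form is taken over $\Omega_+$. Thus $G\in\mathcal N$.

Conversely, let $G\in\mathcal N$ and define $u$ by \eqref{eq:vU}. From \eqref{eq:Korn} and \eqref{eq:Green} we obtain
\[
\|U\|_k^2\le K\big(|M|+|\partial_\omega M|\big).
\]
The right-hand side is $\mathcal O(|k^2-t_0|^{-2})$ near $\pm k_0$. Elsewhere it is $\mathcal O(1+|k|)$, by \eqref{eq:Minf} and Cauchy's estimate in $\omega$. Since $G(t_0)=0$, it follows that $u\in H^1(\Omega_+;\CC^2)$. By the uniqueness of $U$, the field $u$ has the parity prescribed by $m$. So it lies in the form domain, and \eqref{eq:formG} shows that it belongs to the kernel.
\end{proof}

\subsection{The auxiliary problem and the proof of Theorem \ref{th:crit}}\label{sec:aux}
In the rest of this section $\alpha$ may be any number for which $D:=2\alpha+2$ is a positive integer. This will allow us to use the results for the plate. Put
\[
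\scal GH:=\int G\overline Hw\dd\mu,\qquad\|G\|^2:=\scal GG .
\]
By the Paley--Wiener theorem, $G\in X_\ell$ means that $G(|\xi|^2)$ is the Fourier transform of a radial function in $H^{1/2}(\RR^D)$ with support in the closed ball of radius $\ell$. The norm $\|G\|$ is equivalent to the $H^{-1/2}$-norm of this function. Rellich's theorem therefore shows that \eqref{eq:aux} has a sequence of positive eigenvalues $\tau_j\to\infty$. They are the min-max values of the quotient
\[
\mathcal R_w[G]:=\frac{\int t|G|^2w\dd\mu}{\int|G|^2w\dd\mu}.
\]
We shall use the following evident division property. If $G\in X_\ell$ and $G(\tau)=0$, then $G/(t-\tau)$ and $tG/(t-\tau)$ belong to $X_\ell$.

\begin{lemma}\label{lem:alg}
Let $G$ be an eigenfunction of \eqref{eq:aux} with eigenvalue $\tau$. Then $\tau$ is simple, $G(\tau)\ne0$ and
\begin{equation}\label{eq:repr}
\scal HG=\frac{H(\tau)}{G(\tau)}\,\|G\|^2\qquad\text{for all }H\in X_\ell .
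\end{equation}
Every eigenfunction vanishes at all eigenvalues other than its own.
\end{lemma}
\begin{proof}
If $H(\tau)=0$, we may use $H/(t-\tau)$ as a test function in \eqref{eq:aux}, and we get $\scal HG=0$. The choice $H=G$ shows that no eigenfunction for $\tau$ vanishes at $\tau$. Hence $\tau$ is simple. Applying the same observation to $H-H(\tau)G/G(\tau)$ gives \eqref{eq:repr}. An eigenfunction $H$ for another eigenvalue is orthogonal to $G$, so $H(\tau)=0$ by \eqref{eq:repr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit} for $d=2$]
Let $G\in\mathcal N\setminus\{0\}$. Since $G(t_0)=0$, the functions
\[
G_1:=\frac{t-t_2}{t-t_0}\,G,\qquad G_2:=\frac{t-t_1}{t-t_0}\,G
\]
belong to $X_\ell$. By \eqref{eq:Mw} we have $MG=(t-t_1)wG_1=(t-t_2)wG_2$. So $t_1$ and $t_2$ are eigenvalues of \eqref{eq:aux}. As $t_1$ is simple, $\dim\mathcal N=1$.

Conversely, assume that $t_1$ and $t_2$ are eigenvalues, and let $G_1$ be an eigenfunction for $t_1$. Lemma \ref{lem:alg} gives $G_1(t_2)=0$. Thus
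\[
G:=\frac{t-t_0}{t-t_2}\,G_1\in X_\ell .
\]
Since $t_0\neq t_2$, we have $G(t_0)=0$. Moreover $MG=(t-t_1)wG_1$, and so $G\in\mathcal N\setminus\{0\}$. Lemma \ref{lem:red} completes the proof.
\end{proof}

\begin{remark}
In the excluded case $\dagger=\sy$, $\nu=0$ we have $t_0=t_2=\omega/2$. The pole of $M$ cancels against a zero, and $M=(t-t_1)w$. The proof of Lemma \ref{lem:red} then applies without the condition $G(t_0)=0$, and only the first equation in \eqref{eq:crit} remains. This is why the eigenvalues of \cite{HSW,HW} form curves in the $(\ell,\omega)$-plane.
\end{remark}

\subsection{The eigenvalues of the auxiliary problem}
\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item For $\omega$ in a compact subset of $(0,\Lambda_\dagger)$ we have
\[
\ell\sqrt{\tau_j(\ell,\omega)}=\pi j+\mathcal O(1),
\]
uniformly in $\omega$, $\ell>0$ and $j\ge1$.
\item There are $\kappa_0,K_j>0$ such that $\kappa_0\le\ell^2\tau_j(\ell,\omega)\le K_j$ for all $\ell\ge1$ and all sufficiently small $\omega>0$.
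\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal C_\ell\subseteq X_\ell$ correspond to the smooth radial functions with compact support in the open ball. Dilation and mollification show that $\mathcal C_\ell$ is dense in $X_\ell$. By the Paley--Wiener theorem it does not depend on $D$. For a weight $v$ we denote by $\tau_j[v]$ the min-max values of $\mathcal R_v$ on $\mathcal C_\ell$. For an integer $N\ge0$ the quotient $\mathcal R_{t^N}$ is that of the radial Dirichlet Laplacian in dimension $D+2N$. Hence
\[
\tau_j[t^N]=z_{\alpha+N,j}^2/\ell^2,
\]
where $z_{\alpha+N,j}=\pi j+\mathcal O(1)$ is the $j$-th positive zero of the Bessel function $J_{\alpha+N}$.

If $f$ is positive and non-decreasing, then $\mathcal R_v\le\mathcal R_{fv}$. Indeed, with $R=\mathcal R_v[G]$,
\[
\int(t-R)|G|^2fv\dd\mu=\int(t-R)\big(f(t)-f(R)\big)|G|^2v\dd\mu\ge0 .
\]

To prove (1), use \eqref{eq:logw} to choose $N$ with $|t\partial_tw|\le Nw$. Then $t^N/w$ is non-decreasing, so $\tau_j\le\tau_j[t^N]$. The functions $t^NH$ with $H\in\mathcal C_\ell$ form a subspace of codimension $N$ in $\mathcal C_\ell$. On it we have $\mathcal R_w[t^NH]=\mathcal R_{t^{2N}w}[H]\ge\mathcal R_1[H]$. Therefore $\tau_{j+N}\ge\tau_j[1]$, and (1) follows.

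For (2) let $v$ be the comparison function in Lemma \ref{lem:w} (2), so that $\tau_j\asymp\tau_j[v]$. Both $t/v$ and $(1+\ell^2t)^2v$ are non-decreasing if $\ell\ge1$. Thus
\[
\tau_1[(1+\ell^2t)^{-2}]\le\tau_j[v]\le z_{\alpha+1,j}^2/\ell^2 .
\]
By scaling, the left-hand side is a constant multiple of $\ell^{-2}$. The constant is positive, because the embedding $H^{-1}\subseteq H^{-2}$ is compact on distributions supported in the unit ball.
\end{proof}

\begin{lemma}\label{lem:an}
Each $\tau_j$ is real analytic on $(0,\infty)\times(0,\Lambda_\dagger)$. As a function of $\ell$ it decreases strictly from $\infty$ to $0$. If $G$ is an eigenfunction for $\tau=\tau_j$ with $\|G\|=1$, then locally uniformly in $\omega$, and uniformly in $\ell$ and $j$,
\begin{equation}\label{eq:FH}
|\partial_\omega\tau|+|\ell\partial_\ell\tau+2\tau|\le K\int|t-\tau|\,|G|^2w\dd\mu .
\end{equation}
\end{lemma}
\begin{proof}
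The substitution $G(t)=\tilde G(\ell^2t)$ turns \eqref{eq:aux} into a problem on the fixed space $X_1$, with the forms
\[
\int\ell^{-2}t\,w(\ell^{-2}t,\omega)|\tilde G|^2\dd\mu\qquad\text{and}\qquad\int w(\ell^{-2}t,\omega)|\tilde G|^2\dd\mu .
\]
By Lemma \ref{lem:w} (1) these are bounded forms on $X_1$ which depend analytically on $(\ell,\omega)$. The first is coercive and the second is compact. Since the eigenvalues are simple, they are analytic, cf.\ \cite[Chapter VII]{Kato}. Differentiating the eigenvalue equation, and using $\int t|G|^2w\dd\mu=\tau$, we get
\begin{align*}
\partial_\omega\tau&=\int(t-\tau)|G|^2\partial_\omega w\dd\mu,\\
\ell\partial_\ell\tau&=-2\int t\,\partial_t\big((t-\tau)w\big)|G|^2\dd\mu=-2\tau-2\int(t-\tau)|G|^2\,t\partial_tw\dd\mu .
\end{align*}
Now \eqref{eq:logw} gives \eqref{eq:FH}.

The spaces $X_\ell$ increase with $\ell$, so $\tau_j$ is non-increasing. It tends to $0$ as $\ell\to\infty$ by Lemma \ref{lem:comp}. Being analytic and positive, it is strictly decreasing. Suppose that $\tau_1$ stays bounded as $\ell\to0$. The normalised eigenfunctions then correspond to a bounded family in $H^{1/2}(\RR^D)$ whose supports shrink to a point. This family tends to zero weakly, and hence in the norm of $H^{-1/2}$, which contradicts the normalisation.
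\end{proof}

\begin{lemma}\label{lem:conc}
Let $\omega$ and $\tau=\tau_j(\ell,\omega)$ stay in compact subsets of $(0,\Lambda_\dagger)$ and $(0,\infty)$, respectively. Then, uniformly as $\ell\to\infty$,
\[
\partial_\omega\tau_j=o(1),\qquad\ell\partial_\ell\tau_j=-2\tau_j+o(1).
\]
\end{lemma}
\begin{proof}
Let $G$ be as in Lemma \ref{lem:an}. Put $\kappa:=\sqrt\tau$, $F(k):=G(k^2)$ and $W(k):=2|k|^{2\alpha+1}w(k^2,\omega)$, so that $\int_0^\infty|F|^2W\dd k=1$. Fix $\varepsilon\in(0,\frac12)$ and an integer $n\ge\alpha+\frac12$. Choose $\delta\in(0,\varepsilon)$, smaller than $\kappa$ and independent of the parameters, such that
\[
(k/\kappa)^{2n}\le(1+\varepsilon)\,W(k)/W(\kappa)\qquad\text{for }|k-\kappa|<\delta .
\]
We estimate $\mathfrak m:=\int_{|k-\kappa|<\delta}|F|^2W\dd k$ by bounding $|F(\kappa)|$ from both sides.

Take a real even $\varphi\in C_c^\infty(-1,1)$ close to $\frac12$ in $L_2(-1,1)$, such that $f(s):=\int\varphi(x)e^{-\ii sx}\dd x$ satisfies $f(0)=1$ and $\int|f|^2\dd s\le(1+\varepsilon)\pi$. Define $H\in X_\ell$ by
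\[
H(k^2):=f(\ell(k-\kappa))+f(\ell(k+\kappa)).
\]
Then $H(\tau)=1+o(1)$ and $\|H\|^2\le(1+\varepsilon+o(1))\,\pi W(\kappa)/\ell$. By \eqref{eq:repr} we have $|H(\tau)|\le\|H\|\,|G(\tau)|$. Therefore
\begin{equation}\label{eq:low}
|F(\kappa)|^2\ge\frac{1-o(1)}{1+\varepsilon}\cdot\frac\ell{\pi W(\kappa)} .
\end{equation}

For the upper bound let
\[
\eta(k):=\Big(\frac k\kappa\Big)^n\Big(\frac{\sin s}s\Big)^{n+1},\qquad s=\frac{\varepsilon\ell(k-\kappa)}{n+1}.
\]
For real $k$ with $|k-\kappa|\ge\delta$ and for $\ell\ge1$ we have
\[
|\eta(k)|^2\le K_\varepsilon\ell^{-2}|k|^{2n}(1+|k|)^{-2n-2}\le K_\varepsilon'\ell^{-2}W(k),
\]
because $W\asymp|k|^{2\alpha+1}(1+|k|)^{-1}$. So $F\eta$ is square integrable on $\RR$, and it is entire of exponential type at most $(1+\varepsilon)\ell$. The Paley--Wiener theorem and the Cauchy--Schwarz inequality give
\[
|F(\kappa)|^2\le\frac{(1+\varepsilon)\ell}\pi\int_\RR|F\eta|^2\dd k\le\frac{(1+\varepsilon)^2\ell}{\pi W(\kappa)}\,\big(\mathfrak m+o(1)\big).
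\]
Together with \eqref{eq:low} this yields $\mathfrak m\ge(1+\varepsilon)^{-3}-o(1)$.

Since $\varepsilon$ is arbitrary, the mass of the probability measure $|G|^2w\dd\mu$ outside any fixed distance from $\tau$ tends to zero. The mean of this measure is $\tau$. Hence
\[
\int|t-\tau|\,|G|^2w\dd\mu=2\int_0^\tau(\tau-t)|G|^2w\dd\mu\to0,
\]
and the assertion follows from \eqref{eq:FH}.
\end{proof}

\subsection{The proof of Theorem \ref{th:2D}}\label{sec:end}
By Lemma \ref{lem:an}, for $r\in\{1,2\}$ the equation $\tau_j(\ell,\omega)=t_r(\omega)$ has a unique solution $\ell=L_{r,j}(\omega)$, which is continuous on $(0,\Lambda_\dagger)$. Theorem \ref{th:crit} says that $\mathcal T$ is the disjoint union of the sets
\[
Z_{ij}:=\{(\ell,\omega):\ \ell=L_{1,j}(\omega)=L_{2,i}(\omega)\},\qquad j>i\ge1 .
\]

\emph{Assertion} (1). Simplicity is part of Theorem \ref{th:crit}. By Lemma \ref{lem:comp} (1), a compact subset of $(0,\infty)\times(0,\Lambda_\dagger)$ meets only finitely many $Z_{ij}$. So it suffices to show that each $Z_{ij}$ has no accumulation point.

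Let $B$ be the set of those $\omega$ for which $(L_{1,j}(\omega),\omega)$ is an accumulation point of $Z_{ij}$. It is closed in $(0,\Lambda_\dagger)$. Now $Z_{ij}$ is the zero set of the real analytic function $(\tau_j-t_1)^2+(\tau_i-t_2)^2$ of two variables. By the theorems of Weierstrass and Puiseux, every non-isolated point of such a set lies on an arc in the set, that is, on the image of an open interval under a continuous injective map; cf.\ \cite[Lemma 3.3]{Mi}. This arc lies in the graph of $L_{1,j}$, so its projection to the $\omega$-axis is an open interval. Hence $B$ is also open.

Suppose that $B\neq\varnothing$. Then \eqref{eq:crit} holds for all $\omega\in(0,\Lambda_\dagger)$, with $\ell=L_{1,j}(\omega)$. For small $\omega$ we have $t_2<\kappa_0\le\tau_i(1,\omega)$, and so $\ell>1$. Lemma \ref{lem:comp} (2) now gives $t_1/t_2=\tau_j/\tau_i\le K_j/\kappa_0$. This contradicts $t_1/t_2\to\infty$.

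\emph{Assertion} (2). Let $J'\subseteq(0,\Lambda_\dagger)$ be a compact interval containing $J$ in its interior. By Lemma \ref{lem:comp} (1),
\begin{equation}\label{eq:L}
k_r(\omega)L_{r,j}(\omega)=\pi j+\mathcal O(1)\qquad\text{uniformly on }J' .
\end{equation}
For large $i$ and $j$ it follows that
\[
f_{ij}(\omega):=\log\frac{L_{1,j}(\omega)}{L_{2,i}(\omega)}=\log\frac ji-\log\rho(\omega)+\mathcal O\Big(\frac1i+\frac1j\Big).
\]
Let $j/i=\rho(\omega_*)$ with $\omega_*\in J$. Since $\rho'/\rho$ has a negative upper bound on $J'$, the function $f_{ij}$ changes sign within a distance $\mathcal O(1/i)$ of $\omega_*$. Its zero gives a point of $Z_{ij}$, and \eqref{eq:L} gives the formula for $\ell$.

\emph{Assertion} (3). For large $j$, Lemma \ref{lem:conc} and the implicit function theorem show that $L_{r,j}$ is differentiable on $J'$, with
\[
\frac{L_{r,j}'}{L_{r,j}}=\frac{t_r'-\partial_\omega\tau_j}{\ell\partial_\ell\tau_j}=-\frac{k_r'}{k_r}+o(1)\qquad\text{as }j\to\infty .
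\]
Therefore $f_{ij}'=-\rho'/\rho+o(1)>0$ on $J'$ if $i$ and $j$ are large. For such indices $Z_{ij}$ has at most one point with $\omega\in J'$. By \eqref{eq:L}, the points of $\mathcal T$ with $\omega\in J$ and other indices have bounded $\ell$. They also satisfy $\ell\ge\min_JL_{1,1}>0$, so by (1) there are only finitely many of them.

Consider the map
\[
\Theta(\ell,\omega):=\frac\ell\pi\big(k_1(\omega),k_2(\omega)\big).
\]
It is injective on $(0,\infty)\times(0,\Lambda_\dagger)$, because $\rho'<0$, and its Jacobian is $\pi^{-2}\ell\,(k_1k_2'-k_2k_1')$. The sector $\Delta_L:=\Theta((0,L]\times J)=L\Delta_1$ thus has area $c(J)L^2$ and perimeter $\mathcal O(L)$.

By \eqref{eq:L}, a point of $Z_{ij}$ with $\omega\in J'$ satisfies $\Theta(\ell,\omega)=(j,i)+\mathcal O(1)$. Hence every point of $\mathcal T$ in $(0,L]\times J$ has its index $(j,i)$ within a bounded distance of $\Delta_L$. Conversely, let $(j,i)\in\Delta_L$ be a lattice point whose distance from $\partial\Delta_L$ exceeds a sufficiently large constant. The proof of (2) provides a point of $Z_{ij}$ with $\omega\in J'$. Its image under $\Theta$ lies in $\Delta_L$, so the point itself lies in $(0,L]\times J$. The number to be determined therefore differs from $\#(\Delta_L\cap\ZZ^2)$ by $\mathcal O(L)$, and it equals $c(J)L^2+\mathcal O(L)$. \qed

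\section{Proof of the main result -- 3D}
Let $d=3$, $\dagger=\sy$ and $\nu\neq0$. The plate carries a second symmetric wave, the horizontal shear wave. For $m\neq0$ no symmetry separates it from the Lamb wave, so one might expect a further condition for a trapped mode. There is none, because the opening of the crack does not excite this wave.

To see this, restrict the fields to $\RR^2\times I_+$. The form domain of $A_\ell^{(\sy)}$ consists of the $H^1$-fields for which $g:=u_3(\cdot,0)$ vanishes outside $\Gamma_\ell$. Take the Fourier transform in $(x_1,x_2)$. For $\xi\ne0$ put $k:=|\xi|$ and write
\[
\hat u(\xi,\cdot)=\ii v_1e+v_\perp e^\perp+v_2e_3,\qquad e:=k^{-1}(\xi_1,\xi_2,0),\quad e^\perp:=k^{-1}(-\xi_2,\xi_1,0).
\]
With $v=(v_1,v_2)$ we have $\hat g=\gamma v$, and the form equals
\[
\int_{\RR^2}\Big(a(k)[v]+\|v_\perp'\|^2+k^2\|v_\perp\|^2\Big)\dd\xi .
\]
The constraint in the form domain does not involve $v_\perp$. If $u$ is an eigenfunction, then for almost every $\xi$ the function $v_\perp(\xi,\cdot)$ solves $-v_\perp''=(\omega-k^2)v_\perp$ on $I_+$ with Neumann conditions. This has non-trivial solutions for only finitely many $k$. Hence $v_\perp=0$ almost everywhere, and as in \eqref{eq:vU}
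\[
v(\xi)=\hat g(\xi)\,U(|\xi|,\omega).
\]

In the $m$-th symmetry class, $\hat g$ is entire and is multiplied by $e^{\ii m\varphi}$ when its argument is rotated by $\varphi$. Expanding it in powers of $\xi_1\pm\ii\xi_2$ we find
\[
\hat g(\xi)=(\xi_1\pm\ii\xi_2)^{|m|}\,G(\xi_1^2+\xi_2^2)
\]
with an entire function $G$, where $\pm$ is the sign of $m$. We have $|\operatorname{Im}(\zeta_1^2+\zeta_2^2)^{1/2}|\le|\operatorname{Im}\zeta|$ for $\zeta\in\CC^2$. So the Paley--Wiener theorem shows that the functions $G$ arising from the form domain are exactly the elements of $X_\ell$, with $\alpha=|m|$.

The proof of Lemma \ref{lem:red} now applies, with the circle $|\xi|=k_0$ in place of the points $\pm k_0$. In polar coordinates, \eqref{eq:formG} becomes
\[
(a_\ell-\omega)[u,\tilde u]=\pi\int MG\overline H\dd\mu .
\]
Thus $\ker(A_\ell^{(\sy,m)}-\omega)$ is again isomorphic to $\mathcal N$. Sections \ref{sec:aux}--\ref{sec:end} use only this fact and the properties of $t_0,t_1,t_2$ and $w$, and they cover $\alpha=|m|$. This proves Theorem \ref{th:crit} for $d=3$ and Theorem \ref{th:3D}. \qed

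\end{document}
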